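\documentclass[aps,prl,twocolumn,floatfix,longbibliography]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\vR}{\mathbf{R}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Exact Energy Barriers Between Wide Fermionic Neural Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Independently trained neural quantum states (NQS) were recently joined by a path with a small energy barrier, but the evidence is numerical and concerns one pair of networks for one Hamiltonian.
Here, we determine the barrier at large width for the same architecture, a real single-determinant Psiformer with layer normalization and a trainable Jastrow factor, and for any number of trapped spin-polarized electrons.
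It depends only on the two energies and the relative sign of the wavefunctions.
For equal signs and a higher energy that is not an eigenvalue, the barrier is exactly zero once the networks' units are duplicated sufficiently often.
With no enlargement at all, the barrier between equal-sign networks with uniformly smooth activations decays faster than every power of the width, at energies away from the spectrum.
The angular momentum variance along these paths exceeds its endpoint values by an arbitrarily small amount.
For opposite signs, every path must reach the first excited level, and this bound is sharp at large width.
When the ground state is nondegenerate, half of all independently trained pairs meet this obstruction, and negating one orbital removes it.
\end{abstract}

\maketitle

\section{Introduction}

Neural quantum states (NQS) turn the many-body ground state problem into the minimization of an energy over network weights~\cite{carleo2017}.
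For electrons in the continuum, FermiNet and Psiformer are among the most accurate variational wavefunctions known~\cite{pfau2020,vonglehn2023}.
Much less is known about the function they minimize, which has been described as rugged~\cite{bukov2021}.

One test of ruggedness is \textit{mode connectivity}, the existence of low-loss paths between independently trained networks~\cite{garipov2018,draxler2018}.
Straight paths between independent NQS have high barriers~\cite{hernandes2025}.
Dai and Solja\v{c}i\'c optimized a curved path between two Psiformers for a six-electron quantum dot and lowered the barrier from $1.86$~Ha to $7.2\times10^{-4}$~Ha~\cite{dai2026}.
Their computation leaves open whether other pairs and other Hamiltonians behave alike, and whether any barrier is needed at all.

As they note, existing theory does not answer these questions.
Its theorems assume a fixed data distribution and a loss that is convex in the network output, together with finitely many samples~\cite{nguyen2019}, stability under dropout~\cite{kuditipudi2019}, or a single hidden layer~\cite{freeman2017,venturi2019,baturin2026}.
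The variational energy is a nonconvex ratio that involves derivatives of the network, and the network enters through a determinant.

In this Letter, we prove that the barrier between wide Psiformers equals the barrier between their wavefunctions in real Hilbert space.
Equal-sign networks have zero barrier, and opposite-sign networks below the first excited level must climb to that level.
We prove this for arbitrary networks with full-rank embedding after duplicating their units, and for smooth wide networks in their own parameter space.
The endpoints need not be minima or have the same Jastrow parameter.
The width thresholds are finite but not explicit.

\section{Neural Quantum States}

We consider $N\ge2$ spin-polarized electrons in $d\ge2$ dimensions with
\begin{equation}
H=-\tfrac12\sum_i\nabla_i^2+V(\vR).
\end{equation}
The potential is real and permutation symmetric, and obeys $|V|\le C(1+|\vR|^2+\sum_{i<j}r_{ij}^{-1})$.
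We assume that $H$ is bounded below with discrete spectrum $E_0\le E_1\le\cdots$, counted with multiplicity, and we fix a normalized real ground state $\psi_0$.
Parabolic dots with any Coulomb coupling are included.

\textit{Transformer Backbone.}
We use the architecture of Ref.~\cite{dai2026} with $L\ge2$ layers, a fixed number of heads, and model and multilayer perceptron (MLP) width $n$.
With $s_i=\sqrt{1+r_i^2}$, electron $i$ is embedded as $h_i^0=W_{\rm emb}(\vr_i,s_i)+b_{\rm emb}$.
Attention and GELU MLP sublayers alternate:
\begin{equation}
h^j=h^{j-1}+o^j,\quad o^j=W^ja^j+b^j,\quad 1\le j\le2L .
\end{equation}
The vector $a^j\in\RR^n$ holds the concatenated head outputs or the MLP activations, and we call its coordinates \textit{inner units}.
It is computed from the layer normalization (LN) of $h^{j-1}$, which applies trainable gains and biases to
\begin{equation}
u=\frac{\Pi h}{\sigma(h)},\qquad \sigma(h)=\sqrt{\epsilon_0+|\Pi h|^2/n}.
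\end{equation}
Here $\epsilon_0>0$, and $\Pi$ projects out the all-ones vector $\mathbf 1$.
Every linear map has a bias.

\textit{Jastrow and Envelope.}
A final LN and a linear readout give the $N\times N$ orbital matrix $\Phi$, with one row per electron. The wavefunction is
\begin{equation}
\Psi_\theta=G_\alpha\det\Phi,\quad
\log G_\alpha=-\frac{|\vR|^2}{2}-\sum_{i<j}\frac{\beta\alpha^2}{\alpha+r_{ij}},
\end{equation}
where $\alpha>0$ is trainable and $\beta$ is fixed.

\textit{Regular Networks.}
The coordinates $y_i=\vr_i/(1+s_i)$ map configuration space onto the interior of a compact convex set $X$, the product of $N$ closed unit balls.
The functions
\begin{equation}
\xi_i=\frac{\vr_i}{s_i}=\frac{2y_i}{1+|y_i|^2},\qquad \frac1{s_i}=\frac{1-|y_i|^2}{1+|y_i|^2}
\end{equation}
are smooth on $X$.
Call the embedding \textit{full rank} if $\Pi W_{\rm emb}$ has rank $d+1$, which is the generic case.
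Then $\sigma(h^0)/s$ is positive on $X$.
Since the $o^j$ are bounded, induction shows that all $h^j/s$, all LN outputs, and $\Phi$ are smooth on $X$.

All $C^k$ norms below are taken on $X$, with vectors measured by their root-mean-square (rms) entry.
We call $\theta$ \textit{$(B,k)$-regular} if:
\begin{enumerate}
\item[(a)] $h^0/s$, each $a^j$ and $o^j$, each attention logit, and $\Phi$ have $C^k$ norm at most $B$;
\item[(b)] $\sigma(h^0)/s\ge1/B$, $\ 1/B\le\alpha\le B$, and $\|\Psi_\theta\|_{L^2}\ge1/B$;
\item[(c)] no parameter exceeds $n$ in magnitude.
\end{enumerate}
For a family of growing width, (a) says that activations do not become larger or sharper as $n$ grows.
Given (b), it follows from a bound on the weights alone.
If gains, biases, and row $\ell_1$ norms are $O(1)$, and $O(n^{-1/2})$ for the query maps, then the chain rule bounds every coordinate in (a), sublayer by sublayer.

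\textit{Energy Barrier.}
Let $E(\theta)$ be the expected energy of $\Psi_\theta$, and define
\begin{equation}
M(\theta_L,\theta_R)=\inf_{\theta(t)}\ \max_{0\le t\le1}E(\theta(t)).
\end{equation}
The infimum is over continuous paths from $\theta_L$ to $\theta_R$ on which $\Psi_\theta$ is never identically zero.
The barrier is $M-\bar E$, where $\bar E=\max\{E(\theta_L),E(\theta_R)\}$.
A state with energy below $E_1$ has nonzero overlap with $\psi_0$, and we call the sign of that overlap its \textit{sign}.
The value that we will establish for $M$ is
\begin{equation}
M_*=\begin{cases}E_1&\text{if $\bar E<E_1$ and the signs differ,}\\ \bar E&\text{otherwise.}\end{cases}
\end{equation}

\section{Path Construction Algorithm}

Our strategy is to free part of each network, build a small reference network there, and hand the output over to it.
This outline is due to Freeman and Bruna~\cite{freeman2017} and also underlies Refs.~\cite{kuditipudi2019,baturin2026}.

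\textit{Challenges in NQS.}
Three things prevent its direct use.
First, interpolating orbitals does not interpolate wavefunctions, and there is no second determinant in which to store a superposition.
Second, LN and the attention weights couple every part of the network to every other part.
Third, freeing units must preserve derivatives of the output, since they determine the kinetic energy.

\textit{Making Room.}
A network has \textit{room $K$} if two conditions hold.
The embedding and all maps $a\mapsto W^ja+b^j$ take values in one subspace $U\ni\mathbf 1$ of codimension at least $K$.
Also, every MLP and every head has $K$ inner units whose outgoing weights vanish.

The \textit{$\rho$-fold duplicate} of a network repeats every stream coordinate and every coordinate inside each MLP and head $\rho$ times~\cite{net2net}.
Weights reading from a repeated coordinate are divided by $\rho$, and queries are further divided by $\sqrt\rho$.
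This multiplies the width by $\rho$ and preserves $\Psi_\theta$, the logits, and all rms norms.

\begin{proposition}\label{prop:room}
For every $p>0$ there is $k\ge3$, depending only on $p,N,d,L$, with the following property.
For all $B$ and $K$ and all sufficiently large $n$, every $(B,k)$-regular network of width $n$ is joined by a straight segment to a network with room $K$.
Along it, the embedding and $\alpha$ are fixed, and the functions in \emph{(a)} change by at most $n^{-p}$ in $C^3$.
For the $\rho$-fold duplicate of any fixed network, with $\rho$ large, there is such a segment on which they do not change at all.
\end{proposition}

Room exists because $n$ smooth functions of $Nd$ variables lie extremely close to a space of dimension $O(\sqrt n)$.

\textit{Determinant Lifting.}
The determinant is linear in its last column, whose coefficients are the cofactors of the other $N-1$ columns.
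For a generic homotopy of those columns, the cofactors vanish together only in codimension two, at every time.
Removing such a set costs arbitrarily little kinetic energy.
The last column can therefore steer the wavefunction along any prescribed path in Hilbert space, to any accuracy.

\textit{Auxiliary Network.}
In the free room we run an auxiliary network at a tiny amplitude $\delta$, so that it barely affects the original network, which we call the \textit{host}.
The host's normalizers and attention weights still distort what the auxiliary network sees.
However, they only reweight the moments of the electron positions by positive factors, and such moments determine the positions whatever the factors are.
The auxiliary network can thus hold the wavefunction while the host is switched off (Fig.~\ref{alg}).

\begin{figure}[t!]
\hrule\vspace{2mm}
\textbf{Algorithm 1: Path from $\theta$ to a common hub}
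\vspace{1mm}\hrule
\begin{algorithmic}[1]
\STATE Make room $K$.
\STATE Switch on the auxiliary network at amplitude $\delta$.
\STATE Lower the energy by changing its readout.
\STATE Transfer the orbitals from the host to the auxiliary network, and move them to a fixed near-ground state.
\STATE Switch off the host, last sublayer first.
\STATE Move the auxiliary network to a standard position.
\end{algorithmic}
\hrule
\caption{The path from $\theta_L$ to $\theta_R$ runs these steps from $\theta_L$ and then in reverse to $\theta_R$. Step 1 costs $O(n^{-p})$ in energy, or nothing for duplicates. The other steps cost an amount that vanishes with $\delta$.}
\label{alg}
\end{figure}

\begin{proposition}\label{prop:connect}
Let $B>0$, and let $I\subset(E_0,\infty)$ be compact and free of eigenvalues of $H$.
There is $K$, independent of $n$, with the following property.
If $\theta_L$ and $\theta_R$ have the same width, have room $K$, and satisfy \emph{(a)} and \emph{(b)} with $k=3$, then $M\le\lambda$ for every $\lambda\in I$ with $\lambda\ge M_*$.
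\end{proposition}

Both propositions are proved in the Supplemental Material.

\section{Results}

\textit{Sign Barrier.}
We begin with the lower bound.

\begin{theorem}\label{thm:sign}
At every width, $M\ge M_*$.
Suppose also that the law of the initialization is invariant under negating one orbital.
Then two independent stochastic reconfiguration runs, conditioned on both ending below $E_1$, have opposite signs with probability $1/2$.
\end{theorem}

\begin{proof}
Clearly $M\ge\bar E$.
The overlap $\langle\psi_0|\Psi_\theta\rangle$ is continuous in $\theta$ by dominated convergence.
If its endpoint signs differ, it vanishes somewhere on the path, and there $E\ge E_1$.

Let $F$ negate the readout weights and bias of one orbital.
Then $F$ is orthogonal and $\Psi_{F\theta}=-\Psi_\theta$.
It preserves $|\Psi|^2$ and the local energies, and it maps $\nabla_\theta\log|\Psi|$ to $F\nabla_\theta\log|\Psi|$.
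Hence it commutes with the update, and the law of the trained network is $F$-invariant.
Since $F$ preserves the energy and reverses the sign, each sign has conditional probability $1/2$.
\end{proof}

Mode connectivity therefore fails for half of all well-trained pairs whenever $E_0<E_1$.
For example, the noninteracting six-electron dot is a closed shell with gap $1$~Ha, so accurate networks of opposite sign are separated by at least about $1$~Ha.
The two wavefunctions plotted in Ref.~\cite{dai2026} agree in sign, which is consistent with the small barrier found there.

\textit{Duplicated Networks.}
The sign is the only obstruction that survives widening.

\begin{theorem}\label{thm:dup}
Let $\theta_L$ and $\theta_R$ be any two Psiformers of the same shape, with full-rank embeddings and nonzero wavefunctions.
Let $M_\rho$ be the value of $M$ for their $\rho$-fold duplicates.
Then $M_\rho\to M_*$ as $\rho\to\infty$.
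If $M_*$ is not an eigenvalue of $H$, then $M_\rho=M_*=\bar E$ for all sufficiently large $\rho$.
\end{theorem}

\begin{proof}
The duplicates satisfy (a) and (b) with $k=3$ and a constant $B$ independent of $\rho$.
Let $\lambda\ge M_*$ not be an eigenvalue, and take $K$ from Proposition~\ref{prop:connect} with $I=\{\lambda\}$.
For large $\rho$, Proposition~\ref{prop:room} makes room $K$ at no cost, so $M_*\le M_\rho\le\lambda$.
Take $\lambda=M_*$ if this is allowed, and otherwise let $\lambda\downarrow M_*$.
\end{proof}

\textit{Fixed Width.}
For regular networks, no enlargement is needed.
The path stays in the parameter space of its endpoints, and the bound is uniform over pairs.

\begin{theorem}\label{thm:fixed}
For every $p>0$ there is $k$ such that the following holds for all $B,\eta>0$ and all $n\ge n_0(p,B,\eta)$.
If $\theta_L$ and $\theta_R$ are $(B,k)$-regular of width $n$, and $M_*$ is at distance at least $\eta$ from the spectrum of $H$, then
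\begin{equation}
M_*\le M(\theta_L,\theta_R)\le M_*+n^{-p}.
\end{equation}
Without the condition on $M_*$, the supremum of $M-M_*$ over $(B,k)$-regular pairs tends to zero as $n\to\infty$.
\end{theorem}

\begin{proof}
By (a) and (b), regular networks have energies below some $E_{\max}(B)$, which we take larger than $E_1$.
Let $I$ be the set of points of $[E_0,E_{\max}+2]$ at distance at least $\eta/2$ from the spectrum.
Take $K$ from Proposition~\ref{prop:connect} for $2B$ and $I$, and apply Proposition~\ref{prop:room} with exponent $p+1$.
The energy is Lipschitz in $\Phi\in C^1$ on the relevant set (Lemma~\ref{lem:cut}), so it changes by at most $n^{-p}$ for large $n$.
The new endpoints satisfy (a) and (b) with constant $2B$ and $k=3$.

Let $\lambda_0\in[M_*,E_{\max}+1]$ be at distance at least $\eta$ from the spectrum, and put $\lambda=\lambda_0+n^{-p}$, which lies in $I$ for large $n$.
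If $\lambda<E_1$, the signs were equal and cannot have changed on the segments.
In either case the new value of $M_*$ is at most $\lambda$, and Proposition~\ref{prop:connect} gives $M\le\lambda$.
The choice $\lambda_0=M_*$ proves the first claim.
For small $\eta$, discreteness of the spectrum always provides such a $\lambda_0$ in $[M_*,M_*+2\eta]$, which proves the second.
\end{proof}

\textit{Operator Variance Barriers.}
On the path of Ref.~\cite{dai2026}, the variance of the angular momentum $L_z$ peaks at about sixty times its endpoint value.
At large width this rise is avoidable too.

\begin{theorem}\label{thm:ang}
Let $d=2$, let $H$ be rotationally invariant, and let $E_0<M_*<E_1$.
For every $\varepsilon>0$, the equality in Theorem~\ref{thm:dup} and the $n^{-p}$ bound in Theorem~\ref{thm:fixed} hold with the infimum restricted to paths on which $\mathrm{var}(L_z)$ exceeds its larger endpoint value by at most $\varepsilon$.
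The width thresholds then also depend on $\varepsilon$.
\end{theorem}

The reason is that moving straight toward a rotationally invariant state of positive overlap cannot raise the variance above its starting value.
The proof is in Sec.~S6.

\section{Discussion}

To our knowledge, these are the first proofs of mode connectivity for fermionic NQS.
They extend the observation of Ref.~\cite{dai2026} from one pair to whole classes of networks and Hamiltonians, and they identify its exception.
They also show that, at large width, the Jastrow parameter is not an obstruction.

The exception matters in practice.
A path optimizer started from opposite signs cannot get below $E_1$, however long it runs.
If both energies are below $(E_0+E_1)/2$, each state is within $45^\circ$ of $\pm\psi_0$, so the relative sign is that of $\langle\Psi_{\theta_L}|\Psi_{\theta_R}\rangle$.
One should estimate this overlap first and negate an orbital if it is negative.

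The results have limits.
The thresholds come from compactness arguments, so we do not show that the barrier vanishes at the width $256$ used in Ref.~\cite{dai2026}.
Regularity is a hypothesis of Theorem~\ref{thm:fixed}, and we do not prove that training preserves it.
The barrier is an infimum, and the paths that approach it use weights of order $1/\delta$.
Our estimates control first derivatives of the wavefunction, so they do not bound the local energy variance along the path.

\textit{Note on Related Work.}
The closest rate we know is Baturin's $O(n^{-1/(m-1)})$ for one-hidden-layer ReLU networks with $m$ inputs and a convex Lipschitz loss~\cite{baturin2026}.
Our faster rate uses smoothness, so neither result contains the other.
Carleo and Rossi used codimension-two cutoffs to prove that a fixed complex determinant times a symmetric function is dense in the fermionic $H^1$ space~\cite{carleo2026}.
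We use the same cutoff principle for a real determinant and for entire paths, with prescribed orbitals at both ends.
Heightman \textit{et al.} showed that a topologically forced zero of the ground state overlap costs a spectral gap for networks that represent families of Hamiltonians~\cite{heightman2026}; Theorem~\ref{thm:sign} applies this elementary mechanism to paths in parameter space.
Ohno proved conditional connectivity on the unitary group of a quantum circuit, leaving connectivity in parameter space open~\cite{ohno2026}.

\clearpage
\onecolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{S1. Function Space Details}

Constants may depend on $H$, $N$, $d$, $L$, $\beta$, $\epsilon_0$, and the number of heads, but never on $n$.
We use four standard results.
\begin{enumerate}
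\item[(F1)] If a smooth map $(P,x)\mapsto f_P(x)$ is a submersion, then for almost every $P$ the map $f_P$ is transverse to any given submanifold~\cite{gp}.
\item[(F2)] Let $m\ge3$, and let a compact set $Z\subset\RR^m$ be covered by countably many sets of finite $(m-2)$-dimensional Hausdorff measure. Then $Z$ has zero $2$-capacity: there are $f\in C_c^\infty$ with $f\ge1$ on $Z$ and $\|\nabla f\|_{L^2}$ arbitrarily small~\cite{eg}.
\item[(F3)] One-hidden-layer networks with a smooth nonpolynomial activation approximate any $C^1$ function, with its first derivatives, uniformly on compact sets~\cite{pinkus}.
\item[(F4)] A $C^k$ function on a compact convex set with nonempty interior extends to the whole space with comparable $C^k$ norm~\cite{whitney}.
\end{enumerate}

Let $\Omega$ be the set of configurations with distinct positions, viewed also as an open subset of the interior of $X$.
Let $\cT$ be the real antisymmetric functions in $C_c^\infty(\Omega)$.
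We take $H$ to be the Friedrichs extension from $\cT$; this is the usual operator, since collisions have codimension $d\ge2$.
Let $\cW$ be the completion of $\cT$ in the norm
\begin{equation}
\|\psi\|_\cW^2=\int(1+|\vR|^2)\,(\psi^2+|\nabla\psi|^2)\,d\vR .
\end{equation}
For $d\ge2$ one has $\int\psi^2/r_{ij}\le C\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}$.
Hence the form $q_\lambda(\psi,\varphi)=\langle\psi|H-\lambda|\varphi\rangle$ is continuous on $\cW$, and $\cW$ is dense in the form domain.

Let $\cO$ be the space of $N\times N$ matrices in $C^1(X)$ that are \textit{equivariant}, meaning that permuting electrons permutes rows.
Let $\cD\subset\cO$ consist of those with compact support in $\Omega$.
Write $\Psi[\Phi,\alpha]=G_\alpha\det\Phi$, and write $E[\Phi,\alpha]$ for its energy.
Fix a smooth $\vartheta:\RR\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and set
\begin{equation}
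\chi_m=\vartheta\!\left(\frac{m}{1+|\vR|^2}\right)\prod_{i<j}\vartheta(mr_{ij}).
\end{equation}

\begin{lemma}\label{lem:cut}
The map $\Psi:\cO\times(0,\infty)\to\cW$ is well defined and continuous.
For $\Phi$ in a bounded set and $\alpha$ in a compact set, it is Lipschitz in $\Phi$, and
$\Psi[(1-t+t\chi_m)\Phi,\alpha]\to\Psi[\Phi,\alpha]$ as $m\to\infty$, uniformly in $\Phi$, $\alpha$, and $t\in[0,1]$.
\end{lemma}

\begin{proof}
Both $G_\alpha$ and $|\nabla G_\alpha|$ are at most $C(1+|\vR|)e^{-|\vR|^2/2}$ and are continuous in $\alpha$.
The map $\vR\mapsto y$ is Lipschitz.
This gives the continuity and the Lipschitz bound.

Let $r_{\min}=\min r_{ij}$.
Since $\det\Phi$ is bounded, Lipschitz, and antisymmetric, $|\det\Phi|\le C\min(1,r_{\min})$.
Also $|\nabla\chi_m|\le C(1+1/r_{\min})$, uniformly in $m$.
The cutoff multiplies $\Psi$ by $(1-t+t\chi_m)^N$.
The change in $\Psi$ and its gradient are therefore bounded by $C(1+|\vR|)e^{-|\vR|^2/2}$.
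They vanish wherever $1+|\vR|^2<m$ and $r_{\min}>1/m$, so dominated convergence applies.
Taking $t=1$ and mollifying shows that $\Psi[\Phi,\alpha]\in\cW$.
\end{proof}

The last argument needs only bounded orbitals with bounded $\vR$-gradient.
Thus every Psiformer wavefunction lies in $\cW$, whatever its embedding.

\begin{lemma}\label{lem:hilbert}
Let $\mathcal S_\lambda=\{\psi\in\cW:q_\lambda(\psi,\psi)<0\}$.
If $E_0<\lambda<E_1$, the elements of $\mathcal S_\lambda$ of each sign form a convex set.
If $\lambda>E_1$, then $\mathcal S_\lambda$ is path connected.
\end{lemma}

\begin{proof}
In the first case, write $\psi=c\psi_0+\psi_\perp$.
The form $q_\lambda$ is positive on the orthogonal complement of $\psi_0$.
The positive elements of $\mathcal S_\lambda$ are given by $q_\lambda(\psi_\perp,\psi_\perp)^{1/2}<c\sqrt{\lambda-E_0}$, which is a convex condition.

In the second case, approximating the two lowest eigenfunctions gives a plane $\Sigma\subset\cW$ on which $q_\lambda$ is negative definite.
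Given $\psi\in\mathcal S_\lambda$, choose a nonzero $\varphi\in\Sigma$ with $q_\lambda(\psi,\varphi)\le0$.
The segment from $\psi$ to $\varphi$ lies in $\mathcal S_\lambda$, and $\Sigma\setminus\{0\}$ is path connected.
\end{proof}

\section{S2. Determinant Lifting Details}

\begin{lemma}\label{lem:lift}
\emph{(i)} The functions $\Psi[\Phi,1]$ with $\Phi\in\cD$ are dense in $\cW$.
\emph{(ii)} Suppose that $\Psi[\Phi^0,\alpha^0]$ and $\Psi[\Phi^1,\alpha^1]$ are joined by a path in an open set $\mathcal U\subset\cW$.
Then $(\Phi^0,\alpha^0)$ and $(\Phi^1,\alpha^1)$ are joined by a path in $\cO\times(0,\infty)$ whose wavefunctions lie in $\mathcal U$.
\end{lemma}

\begin{proof}
For an $N\times(N-1)$ matrix $A$, define the cofactor vector $\nu(A)$ by $\det[A|v]=\nu(A)\cdot v$.
Approximate the first $N-1$ columns of $\Phi^0$ and $\Phi^1$ in $C^1$ by equivariant polynomial matrices $A^0$ and $A^1$ in $y$.
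Put $A_t=(1-t)A^0+tA^1+P$, where $P$ is a small equivariant polynomial matrix of degree at most $2\,N!$.
Let $\alpha_t$ interpolate $\alpha^0$ and $\alpha^1$ linearly.

\textit{Step 1: for almost every $P$, the zeros of $\nu(A_t)$ in $\Omega$ have codimension two for every $t$.}
Consider pairs $(A,A')$ consisting of a matrix and a candidate for its derivative in $y$.
Call a pair bad if $\nu(A)=0$ and $d\nu_A\circ A'$ has rank at most one.
The equation $\nu(A)=0$ means that $\operatorname{rank}A\le N-2$.
Matrices of rank $N-2$ have codimension $2$, and those of lower rank have codimension at least $6$.

At a matrix of rank $N-2$, column operations reduce to $A=[A''|0]$.
Then $d\nu_A(Q)=\nu([A''|Q_{\rm last}])$, where $Q_{\rm last}$ is the last column of $Q$.
This map has rank two, so badness is a nontrivial algebraic condition on $A'$.
The bad pairs thus form a semialgebraic set of codimension at least three.
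It is a finite union of submanifolds of codimension at least three.

The permutation orbit of a point of $\Omega$ consists of $N!$ distinct points.
By Hermite interpolation on this orbit and averaging over permutations, $P$ can have any value and first derivative at the point.
Hence $(P,t,y)\mapsto(A_t,\partial_yA_t)$ is a submersion.
By (F1), for almost every $P$, the bad points $(t,y)\in\RR\times\Omega$ form finitely many manifolds of dimension at most $Nd+1-3=Nd-2$.

Fix such a $P$ and any $t$.
Near a zero of $\nu(A_t)$ that is not bad, two components of $\nu(A_t)$ have independent gradients, so the zeros lie in a submanifold of codimension two.
The remaining zeros lie in the projection of the bad points to $\Omega$.
The zero set is therefore covered by countably many sets of finite $(Nd-2)$-dimensional measure.

\textit{Step 2: for each $t$, the last column reaches a dense set.}
Let $\varphi\in\cT$, and let $Z$ be the zero set of $\nu=\nu(A_t)$ in the support of $\varphi$.
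It is compact and permutation invariant.
Take $f$ from (F2), which applies since $Nd\ge4$, and let $\zeta$ be the average of $\vartheta(2f)$ over permutations.
Then $\zeta=1$ near $Z$.
By the Sobolev inequality, $\zeta$ can be made arbitrarily small in $H^1$ on the support of $\varphi$.
Define
\begin{equation}
v=\frac{(1-\zeta)\,\varphi}{G_{\alpha_t}}\,\frac{\nu}{|\nu|^2}.
\end{equation}
This column is smooth with compact support in $\Omega$.
A permutation permutes the entries of $\nu$ and multiplies both $\nu$ and $\varphi$ by its parity, so $v$ is equivariant.
Finally, $\Psi[[A_t|v],\alpha_t]=(1-\zeta)\varphi$ is arbitrarily close to $\varphi$ in $\cW$.
Taking $\alpha_t=1$, and multiplying $A_t$ by a $\chi_m$ that equals one on the support of $v$, proves (i).

\textit{Step 3: continuous choice.}
Let $\psi(t)$ be the given path, and choose $\varepsilon$ so that its $\varepsilon$-neighborhood lies in $\mathcal U$.
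For each $t$, Step 2 gives $v$ with $\|\Psi[[A_t|v],\alpha_t]-\psi(t)\|_\cW<\varepsilon$, and the same $v$ works at nearby times.
The inequality is convex in $v$ because the determinant is linear in $v$.
A partition of unity on $[0,1]$ thus gives a continuous solution $v_t$.

It remains to attach the endpoints.
Let $v^0$ be the last column of $\Phi^0$.
If the polynomial approximations are close enough and $P$ is small enough, the wavefunction stays within $\varepsilon$ of $\psi(0)$ on the segment from $\Phi^0$ to $[A_0|v^0]$.
By convexity it also does so on the segment from $[A_0|v^0]$ to $[A_0|v_0]$.
The other end is treated in the same way.
\end{proof}

Now fix $B$ and $I$ as in Proposition~\ref{prop:connect}.
By Lemma~\ref{lem:lift}(i), choose $\Phi^+\in\cD$ such that $\Psi[\Phi^+,1]$ has energy below $\min I$ and positive overlap with $\psi_0$.
Let $\Phi^-$ be $\Phi^+$ with its last column negated.
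The \textit{hub} of a state at level $\lambda\in I$ is $\Phi^+$ if $\lambda>E_1$.
If $\lambda<E_1$, it is whichever of $\Phi^\pm$ has the sign of the state.

A \textit{route} is a continuous path $(c_t,f_t)\in[0,1]\times\cD$, $0\le t\le1$, with $c_0=1$ and $c_1=0$, such that all $f_t$ are supported in one compact subset of $\Omega$.
The number $c_t$ will scale the host's orbitals, and $f_t$ will be the auxiliary network's target.

\begin{lemma}\label{lem:routes}
There are $\gamma>0$ and finitely many routes with the following property.
Suppose that
\begin{equation}\label{eq:class}
\|\Phi\|_{C^3}\le B,\quad 1/B\le\alpha\le B,\quad \|\Psi[\Phi,\alpha]\|_{L^2}\ge1/B,\quad \lambda\in I,\quad E[\Phi,\alpha]\le\lambda .
\end{equation}
Then there are a route in the list, with $f_1$ equal to the hub, and a positive path $\alpha_t$ from $\alpha$ to $1$, such that
\begin{equation}\label{eq:route}
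E[\Phi+t\tilde f_0,\alpha]\le\lambda,\qquad E[c_t\Phi+\tilde f_t,\alpha_t]\le\lambda\qquad(0\le t\le1)
\end{equation}
for all $\tilde f_t\in\cO$ with $\|\tilde f_t-f_t\|_{C^1}<\gamma$. All these wavefunctions are nonzero.
\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, the triples $(\Phi,\alpha,\lambda)$ satisfying \eqref{eq:class} have compact closure in $C^2(X)\times\RR^2$.
Fix a triple in the closure, and put $\psi=\Psi[\Phi,\alpha]$.

\textit{Initial descent.}
If $E[\Phi,\alpha]<\lambda$, take $f_0=0$.
Otherwise the energy equals $\lambda$.
The function $\psi$ is $C^2$ on $\Omega$, so $(H-\lambda)\psi$ is locally bounded there.
It vanishes almost everywhere on $\{\psi=0\}$, because the first and second derivatives of a $C^2$ function vanish almost everywhere on its zero set.
If it also vanished almost everywhere on $\{\psi\ne0\}$, then $q_\lambda(\psi,\cdot)$ would vanish on $\cT$ and $\lambda$ would be an eigenvalue.
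Hence some $\varphi\in\cT$ supported in $\{\psi\neq0\}$ has $q_\lambda(\psi,\varphi)<0$.

Let the last column of $f_0$ be $\varphi/\psi$ times that of $\Phi$, and let its other columns vanish.
Then $f_0\in\cD$ and $\Psi[\Phi+tf_0,\alpha]=\psi+t\varphi$.
After shrinking $\varphi$, the energy has strictly negative $t$-derivative on $[0,1]$.

\textit{Remainder of the route.}
In both cases $E[\Phi+f_0,\alpha]<\lambda$, and the hub has not changed.
Lemmas~\ref{lem:hilbert} and~\ref{lem:lift} give a path $(\Phi_t,\alpha_t)$ from $(\Phi+f_0,\alpha)$ to $(\Phi^\pm,1)$ with energy below $\lambda$.
Replace it by the segment $(1-\tau+\tau\chi_m)(\Phi+f_0)$, $0\le\tau\le1$, followed by $(\chi_m\Phi_t,\alpha_t)$.
For large $m$, the energy remains below $\lambda$ by Lemma~\ref{lem:cut}, and $\chi_m\Phi^\pm=\Phi^\pm$.
After reparametrization, the new path has the form $c_t\Phi+f_t$ for a route.

\textit{Uniformity.}
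The energy and its derivative along a segment are continuous in the $C^1$ data.
All inequalities just obtained, for the energy or for its derivative, are strict on a compact time interval.
They therefore persist for nearby triples $(\Phi',\alpha',\lambda')$ and nearby $\tilde f_t$, with $\alpha_t$ replaced by $\alpha_t+(1-t)(\alpha'-\alpha)$.
In the descent case, the negative derivative and $E[\Phi',\alpha']\le\lambda'$ give the first inequality in \eqref{eq:route}.
The hub is locally constant.
A finite subcover supplies the list, and we take the smallest of the corresponding tolerances as $\gamma$.
\end{proof}

\section{S3. Auxiliary Network Details}

\textit{Effective weights.}
A linear map following an LN acts on $u=\Pi h/\sigma$ through effective weights and biases, which absorb the LN gains and biases.
Keeping these fixed, we can continuously move each LN bias to zero and each nonzero gain to $\pm1$.
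For a zero gain, we first move the weights reading that coordinate to zero and then move the gain to $1$.
After this, any continuous change of effective weights is a continuous change of parameters.
We work with effective weights throughout this section and the next.

\textit{Lanes.}
Let the host have room $K$.
Its normalized vectors lie in $U$, so we can move its weights reading $U^\perp$ to zero at no cost.
Choose mutually orthogonal vectors $e_0,e_1,\ldots\in U^\perp$ with $|e_a|^2=n$, called lanes.
The auxiliary network stores numbers $z_a$, $a\ge1$, by adding $\delta\sum_az_ae_a$ to the stream.
It uses only inner units that the host leaves idle, and reads through $u\mapsto e_a\cdot u/(n\delta)=z_a/\sigma$.
It affects the host only through
\begin{equation}\label{eq:sigma}
\sigma^2=\sigma_{\rm host}^2+\delta^2\sum_az_a^2 .
\end{equation}

Define the \textit{decoupled model} by dropping the last term of \eqref{eq:sigma}.
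Below, $z/s$ is smooth on $X$ and $\sigma_{\rm host}/s$ is bounded away from zero.
The orbitals are therefore jointly smooth in $y$, in the weights of the decoupled model, and in $\delta^2$ near zero.
Along any continuous path of such weights, the true orbitals converge uniformly in $C^1$ to the decoupled ones as $\delta\to0$.

Call a host \textit{$b$-admissible} if two conditions hold.
At each LN, the function $\kappa=s/\sigma_{\rm host}$ satisfies $\kappa\ge1/b$ and $\|\kappa\|_{C^2}\le b$.
Also, the logits of the first head in layer 2 have $C^1$ norm at most $b$.

\begin{lemma}\label{lem:aux}
Let $b,\gamma>0$, and let $\mathcal F\subset\cD$ be compact, with all supports in one compact subset of $\Omega$.
There is a fixed auxiliary network, using at most $K_0$ lanes and at most $K_0$ inner units per sublayer, with the following property.
For every $b$-admissible host and every $f\in\mathcal F$, it has readout weights whose contribution $Tf$ to the decoupled orbitals satisfies $\|Tf-f\|_{C^1}<\gamma$.
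These weights depend only on $f$ and the host's final normalizer, and do so continuously.
The size $K_0$ is independent of $n$.
\end{lemma}

\begin{proof}
We encode the positions by their moments, as in Prony's method and Deep Sets~\cite{zaheer}, but with unknown positive weights.
Suppose first that the auxiliary MLPs can apply arbitrary $C^1$ functions.

\textit{Encoding.}
The embedding stores $(\vr_i,s_i)$.
The first MLP reads $\kappa_i(\xi_i,1)$, from which it recovers $\xi_i$.
It stores the vector $\mu(\xi_i)$ of all monomials of degree at most $2N$.

In layer 2, idle value channels of the first head read $\mu(\xi_j)/\sigma'_j$.
They store $\sum_jA_{ij}\mu(\xi_j)/\sigma'_j$, where $A_{ij}$ are the host's attention weights.
Primes label the two LNs of layer 2.
For electron 1, the second MLP then reads
\begin{equation}
\Gamma(y,\kappa,\omega)=\Big(\kappa\,(\xi_1,1),\ \sum_jw_j\,\mu(\xi_j)\Big),\qquad w_j=\frac{\omega_j}{s_1s_j},
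\end{equation}
at $\kappa=\kappa_1''$ and $\omega_j=A_{1j}\kappa_j'\kappa_1''$.
By admissibility, these $N+1$ functions lie in a fixed interval $[1/b',b']$ and have bounded $C^1$ norms.
We now treat them as free variables on the compact set $Y=X\times[1/b',b']^{N+1}$.

\textit{Decoding.}
Let $g$ be the first row of an element of $\cD$; it is symmetric in electrons $2,\ldots,N$.
We claim that $g=F\circ\Gamma$ on $Y$ for some $C^1$ function $F$.
Take $x=(y,\kappa,\omega)\in Y$ with $y\in\Omega$, so that the $\xi_j$ are distinct and the $w_j$ are positive.

Suppose that $\tilde x\in Y$ has $\Gamma(\tilde x)=\Gamma(x)$.
Then $\kappa$ and $\xi_1$ agree, and the nonnegative measures $\sum w_j\delta_{\xi_j}$ and $\sum\tilde w_j\delta_{\tilde\xi_j}$ have equal moments up to degree $2N$.
Integrating $\prod_j|\xi-\xi_j|^2$ shows that the second is supported on $\{\xi_j\}$.
Integrating $\prod_{l\ne j}|\xi-\xi_l|^2$ shows that its mass at $\xi_j$ is $w_j$.
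It therefore has $N$ distinct atoms, and $\tilde x$ equals $x$ up to a permutation of $2,\ldots,N$.

Moreover, $\Gamma$ is an immersion at $x$.
Use $(\kappa,\xi_j,w_j)$ as local coordinates.
A vector in the kernel of $d\Gamma$ has $\dot\kappa=0$ and
\begin{equation}
\sum_j\big[\dot w_jQ(\xi_j)+w_j\,\dot\xi_j\cdot\nabla Q(\xi_j)\big]=0
\end{equation}
for all polynomials $Q$ of degree at most $2N$.
Taking $Q$ to be an arbitrary affine function times $\prod_{l\ne j}|\xi-\xi_l|^2$ gives $\dot w_j=0$ and $\dot\xi_j=0$.

Thus $\Gamma$ has a smooth local left inverse near $x$.
By compactness of $Y$, the preimage of a small neighborhood of $\Gamma(x)$ lies near the permuted copies of $x$.
Composing $g$ with the left inverse therefore solves $g=F\circ\Gamma$ over that neighborhood.
Off the compact image of the support of $g$, the choice $F=0$ is a local solution.
A partition of unity combines these local solutions and proves the claim.

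\textit{Approximation.}
By (F3), finite GELU networks approximate both MLP functions in $C^1$ on compact neighborhoods of their input ranges.
The host-dependent factors have bounded $C^1$ norms, and $\nabla F$ is uniformly continuous on compact sets.
By the chain rule, the second MLP can thus store a function $\hat g$ that is arbitrarily close to $g$ in $C^1(X)$, uniformly over admissible hosts.
By equivariance, the other tokens store the other rows.

\textit{Readout.}
The final LN divides row $i$ by the host's final normalizer $\sigma_i$.
The matrices $\sigma f$, with rows $\sigma_if_i$, form a precompact subset of $\cD$, because $\sigma$ is bounded in $C^2$ on the common support.
Choose a finite $\gamma'$-net $g_1,\ldots,g_J$ of this set.
Let the auxiliary network store all the $\hat g_l$, each within $\gamma'$ of $g_l$.
Take readout weights $\pi_l$ proportional to $\max(0,2\gamma'-\|\sigma f-g_l\|_{C^1})$ and summing to one.
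Then $Tf=\sigma^{-1}\sum_l\pi_l\hat g_l$.
Multiplication by $\sigma^{-1}=\kappa/s$ is bounded on $C^1(X)$, so $\|Tf-f\|_{C^1}\le C(b)\gamma'$.
Choosing $\gamma'$ small completes the proof.
\end{proof}

\section{S4. Proof of Proposition~\ref{prop:connect}}

\textit{Switching off the host.}
We first describe a path of hosts that are all $b$-admissible, with $b$ depending only on $B$.
For $j=2L,\ldots,1$ in turn, scale the host's $W^j$ and $b^j$ to zero.
Immediately after doing so for the attention of layer 2, scale that layer's queries to zero.
Its logits are then only ever multiplied by a number in $[0,1]$.

Throughout, each LN input has the form $h=h^0+\sum_jt_jo^j$, with $t_j\in[0,1]$ and with the original outputs $o^j$.
So $h/s$ is bounded in $C^2$.
The function $\sigma$ is $1$-Lipschitz in the rms norm and is at least $\sqrt{\epsilon_0}$, whence
\begin{equation}\label{eq:lower}
\frac1B\le\frac{\sigma(h^0)}s\le\frac{\sigma(h)+2LB}{s}\le\Big(1+\frac{2LB}{\sqrt{\epsilon_0}}\Big)\frac{\sigma(h)}s .
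\end{equation}
These bounds give admissibility.

Next add $ts\,e_0$ to the host's embedding, with $t$ going from $0$ to $1$, and then scale the original embedding to zero.
During these two moves, $\sigma/s$ is at least $1/B$ and at least $1$, respectively, and the upper bounds persist.
The host stream is now $s\,e_0$.
Its remaining weights inside the sublayers have no effect, and we move them to zero.

\textit{Choice of $K$.}
Take the routes and $\gamma$ from Lemma~\ref{lem:routes}, and let $\mathcal F$ be the set of all their $f_t$.
Take the auxiliary network of Lemma~\ref{lem:aux} for $b$, $\gamma$, and $\mathcal F$.
Put $K=2K_0+6$.
All of these depend only on $B$ and $I$.

\textit{The path.}
Since $\lambda\ge M_*$ and $\lambda\ne E_1$, the two endpoints have the same hub.
From each endpoint, with orbitals $\Phi$ and its route $(c_t,f_t)$, proceed as follows.
\begin{enumerate}
\item Move the incoming weights of the auxiliary units into place, which has no effect. Then raise the auxiliary writing weights from zero, keeping the auxiliary readout at zero.
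\item Raise the auxiliary readout linearly, so that the decoupled orbitals are $\Phi+t\,Tf_0$.
\item Scale the host's readout by $c_t$ and move $\alpha$ along $\alpha_t$, with decoupled orbitals $c_t\Phi+Tf_t$.
\item Switch off the host as above, adjusting the auxiliary readout continuously so that the decoupled orbitals remain $Tf_1$.
\end{enumerate}
In the decoupled model, the first stage leaves the wavefunction unchanged.
The other three have energy at most $\lambda$ by \eqref{eq:route}, with the fourth using the case $t=1$.
Given $\varepsilon>0$, a small enough $\delta$, common to both endpoints, makes the true energy at most $\lambda+\varepsilon$.

\textit{Matching the two ends.}
The two resulting networks contain the same auxiliary network, the same readout weights, the host stream $s\,e_0$, and $\alpha=1$.
They can differ only in their lanes, in the signs of their gains, and in which inner units they use.
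Each difference can be removed without changing the wavefunction.

The orthogonal frames of $K_0+1$ lanes in $\mathbf 1^\perp$ form a connected set, since $K_0+1<n-1$.
We move the lanes together with the weights that read and write them.
To fix the gains, move the lanes into the first $\lfloor n/2\rfloor$ coordinates.
No weight then reads the other coordinates, so their gains can be moved to $+1$.
Repeat with the two halves exchanged.

Finally, an inner unit can be moved to an unused position in the same MLP or head.
One copies its incoming weights, transfers its outgoing weights linearly, and clears the old position.
Since unused positions exist, such moves reach any arrangement.

The two paths now meet, so $M\le\lambda+\varepsilon$ for every $\varepsilon>0$. \hfill$\square$

\section{S5. Proof of Proposition~\ref{prop:room}}

\textit{Low-dimensional approximation.}
Consider the inner activations $a^j:X\to\RR^n$ of electron 1; those of the other electrons follow by permutation.
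Each coordinate has $C^k$ norm at most $B\sqrt n$.
By (F4) and a fixed cutoff, it extends to a periodic function on a fixed torus with comparable norm.
Truncate its Fourier series at frequency $D=\lfloor n^{1/(2Nd)}\rfloor$ in each variable.
For $k>Nd+3$, the truncation $\bar a^j$ satisfies
\begin{equation}
\|a^j-\bar a^j\|_{C^3}\le\varepsilon_n:=C\sqrt n\,D^{Nd+3-k}.
\end{equation}
It takes values in a subspace $S_j\subset\RR^n$ of dimension at most $(2D+1)^{Nd}=O(\sqrt n)$.

\textit{The segment.}
We use an interpolative decomposition~\cite{cheng}, a tool also used for network pruning~\cite{chee}.
Take a basis matrix $Q$ of $S_j$, and choose $\dim S_j$ rows $J$ that maximize $|\det Q_J|$.
Define $P_jx=QQ_J^{-1}x_J$.
This is a projection onto $S_j$ whose columns outside $J$ vanish.
By Cramer's rule, its entries have magnitude at most one.
Move every output matrix along
\begin{equation}
W^j_t=(1-t)W^j+tW^jP_j .
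\end{equation}

At $t=1$, all but $O(\sqrt n)$ inner units of each sublayer have zero outgoing weights.
Let $U$ be spanned by $\mathbf 1$, the embedding columns and bias, the $b^j$, and the spaces $W^jS_j$.
It has dimension $O(\sqrt n)$ and contains everything written to the stream.
The number of heads is fixed, so the network has room $K$ for large $n$.

\textit{Error propagation.}
Put $x^j=h^j/s$, and regard $a^j=\mathcal A^j(x^{j-1})$ as a function of the rescaled tokens and the $1/s_i$.
Since $P_j\bar a^j=\bar a^j$,
\begin{equation}\label{eq:prop}
o^j_t-o^j=W^j_t\big[\mathcal A^j(x_t^{j-1})-\mathcal A^j(x^{j-1})\big]+t\,W^j(P_j-1)(a^j-\bar a^j).
\end{equation}
The original $x^j$ are bounded in $C^3$, and by \eqref{eq:lower} their normalizers $\sigma/s$ are bounded below.
This remains true, with changed constants, in a $C^3$ neighborhood of fixed radius.

In that neighborhood, the derivatives of $\mathcal A^j$ up to order four are at most $Cn^{c}$, with an exponent $c$ independent of $k$ and $B$.
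Indeed, the effective weights are polynomially bounded by (c), the normalized vectors have length at most $\sqrt n$, and GELU and softmax have bounded derivatives.
The same bound holds for the logits and the final readout, and the entries of $W_t^j$ are at most $n^2$.

Let $\Delta_j=\|x^j_t-x^j\|_{C^3}$, so that $\Delta_0=0$.
While $\Delta_{j-1}$ is below the fixed radius, \eqref{eq:prop} and the mean value theorem give
\begin{equation}
\Delta_j\le Cn^{c'}(\Delta_{j-1}+\varepsilon_n),
\end{equation}
with $c'$ again independent of $k$ and $B$.
Choose $k$ so that
\begin{equation}
\frac{k-Nd-3}{2Nd}>(2L+1)c'+\frac12+p .
\end{equation}
For large $n$, induction on $j$ keeps every $\Delta_j$ within the fixed radius.
It bounds the change in every function in (a) by $Cn^{(2L+1)c'}\varepsilon_n\le n^{-p}$.

\textit{Duplicates.}
For a duplicated network, let $S_j$ be the vectors that are constant on each group of copies.
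Its dimension is the original width, and $a^j$ takes values in it exactly.
So $\bar a^j=a^j$, and \eqref{eq:prop} shows by induction that nothing changes along the segment. \hfill$\square$

\section{S6. Proof of Theorem~\ref{thm:ang}}

A real state has $\langle L_z\rangle=0$, so its variance is $\Lambda(\psi)=\|L_z\psi\|_{L^2}^2/\|\psi\|_{L^2}^2$.
This function is locally Lipschitz on $\cW\setminus\{0\}$.
Since $E_0<M_*<E_1$, we may restrict $I$ to a compact subset of $(E_0,E_1)$.
Every positive state with energy at most $\max I$ then obeys
\begin{equation}
\frac{\langle\psi_0|\psi\rangle^2}{\|\psi\|_{L^2}^2}\ge\frac{E_1-\max I}{E_1-E_0}>0 .
\end{equation}

The ground state is real and nondegenerate, so each rotation maps it to $\pm\psi_0$, and continuity forces the plus sign.
Approximate $\psi_0$ in the form norm by an element of $\cT$, and average that element over rotations.
This gives $\varphi_*\in\cT$ with $L_z\varphi_*=0$, as close to $\psi_0$ as we wish.
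We can therefore assume that $\varphi_*$ has energy below $\min I$ and positive overlap with every state just described.
For any such state $\psi$,
\begin{equation}
\Lambda\big((1-t)\psi+t\varphi_*\big)=\frac{(1-t)^2\|L_z\psi\|_{L^2}^2}{\|(1-t)\psi+t\varphi_*\|_{L^2}^2}\le\Lambda(\psi).
\end{equation}
If the energy of $\psi$ is below $\lambda\in I$, so is the energy on this segment, by Lemma~\ref{lem:hilbert}.
Negative states are handled with $-\varphi_*$.

Choose $\Psi[\Phi^+,1]$ so close to $\varphi_*$ in $\cW$ that $\Lambda<\varepsilon/4$ on the segment between them.
In the proof of Lemma~\ref{lem:routes}, make the initial descent so short that $\Lambda$ rises by less than $\varepsilon/4$.
Then use the Hilbert space path through $\pm\varphi_*$ to the hub.
On it, $\Lambda$ stays below its starting value plus $\varepsilon/4$.

This is an open condition, so it can be included in the set $\mathcal U$ of Lemma~\ref{lem:lift}, and it survives the cutoff.
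Shrinking the neighborhoods in the finite cover gives Lemma~\ref{lem:routes} with the extra conclusion that $\Lambda$ rises by less than $\varepsilon/2$.
Making room changes $\Lambda$ by $O(n^{-p})$, or not at all for duplicates.
The effect of the coupling \eqref{eq:sigma} vanishes as $\delta\to0$, and matching the two ends preserves the wavefunction.
For large width and small $\delta$, the total rise is at most $\varepsilon$. \hfill$\square$

\end{document}
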